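\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\def\proof{\smallskip\noindent {\it Proof: \ }}
\def\endproof{\hfill$\square$\medskip}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\field}{{\bf k}}
\newcommand{\M}{\mathcal{M}}

\title{K\"uhnel's inequalities from Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use linear algebra and Poincar\'e duality to bound each Betti number of a
closed homology manifold by the dimensions of two spaces of stresses. This
gives short proofs, including the cases of equality, of the theorems of Novik
and Swartz that establish (i) K\"uhnel's bound on the middle Betti number and
(ii) K\"uhnel's bounds on the other Betti numbers when the vertex links have
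the hard Lefschetz property. The proof of (i) involves no commutative algebra.
We also shorten the proofs of their lower bounds on face numbers, for
even-dimensional manifolds and for manifolds with boundary.
\end{abstract}

\section{Introduction}
This paper is about the number of vertices that a triangulated manifold needs
in order to carry a given amount of homology. We begin with an informal
account; definitions and exact statements come later.

Heawood's inequality says that a closed surface with $n$ vertices satisfies
$3\beta_1\leq\binom{n-3}{2}$. K\"uhnel \cite[Conjecture 18]{Lutz} proposed the
extension
$$\binom{2k+1}{k}\beta_k\leq\binom{n-k-2}{k+1}$$
to manifolds of dimension $2k$, along with similar bounds below the middle
dimension. Novik and Swartz \cite{NS} proved the displayed inequality, and
proved the other bounds for manifolds whose vertex links have the hard
Lefschetz property. We take these bounds as the main theorem of \cite{NS}, and
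our purpose is to prove them more simply.

The argument in \cite{NS} takes place in the face ring. It combines Schenzel's
formula \cite{Schenzel}, the socle theorem of \cite{Socles}, Macaulay's theorem
and Klee's relations \cite{Klee}; below the middle dimension it also needs a
surjectivity theorem of Swartz \cite{Swartz}. The first two ingredients were
obtained from local cohomology. Adiprasito and Yashfe \cite{Adi,AY} later
replaced local cohomology by double complexes built from the partition and
Koszul complexes. Another approach to bounds of this kind goes through Morse
inequalities and graded Betti numbers of links \cite{Murai,MN}. Adiprasito
\cite{Adi} also removed the Lefschetz hypothesis for rational Betti numbers, by
proving the hard Lefschetz theorem for spheres. We keep that hypothesis, and
work over any field.

Our proof of K\"uhnel's bounds uses none of these tools. Place the vertices of
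a $(d-1)$-dimensional manifold in general position in a vector space of
dimension $d+1$, and let $s_r$ be the dimension of the space of stresses on
faces with $r$ vertices. We show that
$$\binom{d+1}{j+1}\beta_j\leq s_{j+1}+s_{d-j}.$$
The reason is that a cohomology class which vanishes on all stresses is
Poincar\'e dual to a stress. In the middle dimension the two terms on the right
coincide, and an elementary count of $s_{k+1}$ gives the theorem. Below the
middle dimension the Lefschetz hypothesis makes the second term zero.

Stresses were brought to face enumeration by Kalai \cite{Kalai} and Lee
\cite{Lee}. Their description as cycles with coefficients in an exterior power
comes from the skeletal rigidity of Tay, White and Whiteley \cite{TWW}. The
closest precedent for our argument is a duality theorem of Ayzenberg
\cite[Section 3]{Ayz} between a sheaf and a cosheaf of exterior ideals, which he
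proves with spectral sequences. Lemma \ref{push} is a chain-level form of the
part of this duality that we need. We prove it directly by the classical method
of acyclic carriers, using a decomposition along an exterior basis that also
appears in \cite{Ayz}. We have not seen the inequality above, or this route to
K\"uhnel's bounds, in the literature.

Two further inequalities are proved in \cite{NS}, and we treat both. The lower
bound on the number of edges of a manifold with boundary follows from our
inequality with $j=1$ and a standard rigidity argument. For Kalai's conjecture
on even-dimensional manifolds the gain is smaller: we keep the first half of
the original proof and shorten the second.

Section 2 introduces stresses, and Section 3 proves the inequality. Section 4
treats closed manifolds, and Section 5 manifolds with boundary. Theorems
4.1--4.3 and 5.1 have the same numbers as in \cite{NS}. The whole proof of
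Theorem 4.1 consists of Lemma \ref{count}, Section 3 and one more paragraph.

\section{Homology manifolds and stresses}
Here we fix notation and prove three elementary facts about stresses.
Throughout, $\field$ is an infinite field; this costs nothing, as field
extensions preserve Betti numbers. A simplicial complex $\Delta$ has $f_i$
faces of dimension $i$, $n=f_0$ vertices, and reduced Betti numbers
$\beta_i=\dim\tilde H_i(\Delta;\field)$.

A pure $(d-1)$-dimensional complex is a {\em closed homology manifold} if the
link $\lk F$ of each nonempty face has the $\field$-homology of a sphere of
dimension $d-1-|F|$. Each component then has at least $d+1$ vertices, with
equality only for the boundary of a simplex. The manifold is {\em orientable}
if it has a $(d-1)$-cycle $\mu$ over $\field$ with all coefficients nonzero.

We use unreduced simplicial chains and cochains with coefficients in a vector
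space $W$, and write $v*c$ for the cone over a chain $c$ with apex $v$. Order
the vertices. The cap product of a $W$-valued $j$-cochain $z$ with a face
$\sigma=[v_0<\dots<v_m]$ is
$$z\cap\sigma=z[v_{m-j},\dots,v_m]\otimes[v_0,\dots,v_{m-j}],$$
and is zero if $m<j$. When $z$ is a cocycle,
$\partial(z\cap\sigma)=z\cap\partial\sigma$. We need one theorem from topology;
see \cite[Chapter 8]{Munkres} or \cite[Chapter V]{Bredon}.

\begin{theorem}\label{PD} {\rm {\bf (Poincar\'e duality)}}
For a closed orientable $(d-1)$-dimensional homology manifold $\Delta$, the map
$z\mapsto z\cap\mu$ induces an isomorphism
$H^j(\Delta;W)\to H_{d-1-j}(\Delta;W)$.
\end{theorem}

Let $V$ be a $\field$-space of dimension $D$. A {\em placement} of $\Delta$ in
$V$ assigns a vector $p_v\in V$ to each vertex so that any $D$ or fewer of
these vectors are independent. Points on the moment curve are an example. For
an oriented face $F=[v_1,\dots,v_r]$ put
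$p_F=p_{v_1}\wedge\dots\wedge p_{v_r}$.

\begin{definition}
Let $2\leq r\leq D$. A chain $\sum w_F\otimes F$ with coefficients in
$\Lambda^rV$ is {\bf divisible} if $w_F\in p_F\wedge\Lambda V$ for all $F$. An
{\bf $r$-stress} is a divisible cycle of dimension $r-1$. The dimension of the
space of $r$-stresses is denoted by $s_r=s_r(\Delta)$.
\end{definition}

The boundary of a divisible chain is divisible. A divisible $(r-1)$-chain has
the form $\omega=\sum\omega_Fp_F\otimes F$ with $\omega_F\in\field$. The
coefficient of a face $G$ in $\partial\omega$ is
$(\sum_v\omega_{G\cup v}\,p_v)\wedge p_G$, so $\omega$ is a stress exactly when
\begin{equation}\label{balance}
\sum_{v\in\lk G}\omega_{G\cup v}\,p_v\in\operatorname{span}\{p_u:u\in G\}
\quad\mbox{for all $G\in\Delta$ with $|G|=r-1$.}
\end{equation}

\begin{lemma}\label{count}
If $n\geq D$, then $s_r\leq\binom{n-D+r-1}{r}$. If $n>D$ and equality holds,
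then every set of $r$ vertices is a face.
\end{lemma}

\proof Fix a set $U$ of $D-r+1$ vertices. We claim that a nonzero stress
$\omega$ is nonzero on some face disjoint from $U$. Choose $F$ with
$\omega_F\neq0$ and $|F\cap U|$ minimal. Suppose that $u\in F\cap U$, and put
$G=F\setminus u$. By minimality $\omega_{G\cup v}=0$ for $v\notin U$. Thus
(\ref{balance}) is a nontrivial linear relation among the vectors of $G\cup U$.
There are at most $D$ of them, a contradiction.

Hence $s_r$ is at most the number of $(r-1)$-faces disjoint from $U$. This gives
the bound. If $n>D$, then every $r$-set is disjoint from some choice of $U$,
which gives the second statement.
\endproof

The next two lemmas are standard in stress theory \cite{Lee,TWW}, and are not
needed for the middle Betti number. We always place the link of a face $G$ in
the quotient of $V$ by the vectors of $G$.

\begin{lemma}\label{cone} (Cone lemma)
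Let $v$ be a vertex of $\Delta$ and $2\leq r<D$.
\begin{enumerate}
\item If $\omega$ is an $(r+1)$-stress on $\Delta$, then the numbers
$\omega_{F\cup v}$ form an $r$-stress on $\lk v$.
\item Every $r$-stress on $\lk v$ extends to an $r$-stress on $v*\lk v$ that is
a boundary.
\end{enumerate}
\end{lemma}

\proof Part 1 is (\ref{balance}) at the faces containing $v$. For part 2, form
$c=\sum\omega_Fp_F\otimes F$ with coefficients in $\Lambda^rV$. By
(\ref{balance}) for the link, the coefficient of each $G$ in $\partial c$ is a
multiple of $p_v\wedge p_G$. So $\partial(v*c)=c-v*\partial c$ is divisible.
\endproof

The {\em face ring} $\field[\Delta]$ is the quotient of $S=\field[x_v]$ by the
monomials whose supports are not faces. Let $\Theta$ be the ideal generated by
the forms $\sum_v\xi(p_v)x_v$, where $\xi\in V^*$.

\begin{lemma}\label{ring} {\rm {\bf (Lee)}}
If $n\geq D$, then $s_r=\dim(\field[\Delta]/\Theta)_r$.
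\end{lemma}

\proof Suppose that $x_v^2$ divides a monomial of degree $r\leq D$. Modulo
$\Theta$, we can replace one factor $x_v$ by a combination of variables outside
the support. By iteration, each monomial of degree $r$ is congruent to a
combination of squarefree monomials whose supports contain its own.

A functional $\lambda$ on $(S/\Theta)_r$ defines a stress
$\omega_F=\lambda(\prod_{v\in F}x_v)$ on the full simplex. By the first
paragraph, $\lambda\mapsto\omega$ is injective. It is bijective by Lemma
\ref{count}, since $S/\Theta$ is a polynomial ring in $n-D$ variables. By the
first paragraph again, $\lambda$ kills all monomials supported on nonfaces if
and only if $\omega$ is supported on $\Delta$.
\endproof

\section{Poincar\'e duality for stresses}
In this section $\Delta$ is a closed orientable $(d-1)$-dimensional homology
manifold, placed in a space $V$ of dimension $d+1$. We fix $1\leq j\leq d-2$
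and put $W=\Lambda^{d-j}V$.

\begin{theorem}\label{duality}
We have
$$\binom{d+1}{j+1}\beta_j\leq s_{j+1}+s_{d-j}.$$
If equality holds and $s_{d-j}=0$, then no nonzero $(j+1)$-stress is a
boundary.
\end{theorem}

The proof rests on the following way of producing stresses.

\begin{lemma}\label{push}
Let $z$ be a $W$-valued $j$-cocycle with $z(F)\wedge p_F=0$ for every $j$-face
$F$. Then $z\cap\mu$ is homologous to a $(d-j)$-stress.
\end{lemma}

\proof Write $c\equiv c'$ when $c-c'$ is divisible. We first work on a single
face.

\smallskip\noindent{\em Claim.} Let $c$ be a $W$-valued $q$-chain on a face
$\sigma$. Assume either that $q\geq1$ and $\partial c\equiv0$, or that $q=0$
and each coefficient $w$ of $c$ satisfies $w\wedge p_\sigma=0$. Then
$c\equiv\partial c'$ for some chain $c'$ on $\sigma$.

\smallskip
Extend the vectors $e_v=p_v$, $v\in\sigma$, to a basis of $V$, and expand
$c=\sum_Ie_I\otimes c_I$ in the resulting exterior basis of $W$. A chain on
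$\sigma$ is divisible exactly when, for every $I$, its $I$-component is
supported on the simplex $\sigma\cap I$. Choose a vertex $v_I$ of $\sigma$,
lying in $I$ if possible, and set $c'=\sum_Ie_I\otimes(v_I*c_I)$. If $q\geq1$,
the $I$-component of $c-\partial c'$ is $v_I*\partial c_I$. This is supported
on $\sigma\cap I$ because $\partial c_I$ is. If $q=0$, the $I$-component is a
multiple of $v_I$, and the assumption says that $c_I=0$ unless $I$ meets
$\sigma$. This proves the claim.

We now choose, by induction on $\dim\sigma$, a chain $H\sigma$ on each face
$\sigma$ such that, with $H$ extended linearly,
\begin{equation}\label{homotopy}
z\cap\sigma\equiv\partial H\sigma+H\partial\sigma.
\end{equation}
For $\dim\sigma<j$ take $H\sigma=0$. Otherwise we apply the claim to
$c=z\cap\sigma-H\partial\sigma$ and take $H\sigma=c'$. The claim does apply. If
$\dim\sigma=j$, then $c$ is a vertex with coefficient $z(\sigma)$. If
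$\dim\sigma>j$, then by induction
$$\partial c=z\cap\partial\sigma-\partial H\partial\sigma
\equiv H\partial\partial\sigma=0.$$
Since $\partial\mu=0$, Eq.~(\ref{homotopy}) shows that the cycle
$z\cap\mu-\partial H\mu$ is divisible. Its dimension is $d-j-1$, so it is a
$(d-j)$-stress.
\endproof

\smallskip\noindent {\it Proof of Theorem \ref{duality}: \ }
The wedge product $W\times\Lambda^{j+1}V\to\Lambda^{d+1}V\cong\field$ is a
perfect pairing. Hence $W$-valued cochains are the linear functionals on
$\Lambda^{j+1}V$-valued chains. In particular, each class in $H^j(\Delta;W)$
can be evaluated on $(j+1)$-stresses. Let $K$ be the space of classes that
vanish on all of them. Then
$$\dim K\geq\dim H^j(\Delta;W)-s_{j+1}=\binom{d+1}{j+1}\beta_j-s_{j+1}.$$

Let $[z]\in K$. As a functional on divisible $j$-chains, $z$ vanishes on the
kernel of $\partial$. It therefore agrees on these chains with
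$y\circ\partial=\delta y$ for some cochain $y$. Replacing $z$ by $z-\delta y$,
we get $z(F)\wedge p_F=0$ for all $j$-faces $F$. By Lemma \ref{push}, the class
of $z\cap\mu$ contains a $(d-j)$-stress. Poincar\'e duality is injective, so
$\dim K\leq s_{d-j}$, and the inequality follows.

If equality holds and $s_{d-j}=0$, then evaluation maps $H^j(\Delta;W)$
isomorphically onto the dual of the space of $(j+1)$-stresses. So each nonzero
stress is detected by a cocycle, and is not a boundary.
\endproof

\section{Closed manifolds: the conjectures of K\"uhnel and Kalai}
All manifolds in this section are closed orientable homology manifolds with $n$
vertices. The middle Betti number comes first.

\begin{theorem}\label{middle}
If $\Delta$ has dimension $2k\geq2$, then
$$\binom{2k+1}{k}\beta_k\leq\binom{n-k-2}{k+1}.$$
Equality forces $\beta_i=0$ for all $i<k$.
\end{theorem}

\proof Take any placement in dimension $2k+2$. Theorem \ref{duality} with
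$d=2k+1$ and $j=k$, followed by Lemma \ref{count}, gives
$$2\binom{2k+1}{k}\beta_k=\binom{2k+2}{k+1}\beta_k\leq2s_{k+1}
\leq2\binom{n-k-2}{k+1}.$$
If equality holds, then every $(k+1)$-set is a face. This follows from Lemma
\ref{count} when $n>2k+2$, and otherwise $\Delta$ is the boundary of a simplex.
Thus $\Delta$ has the $k$-skeleton of a simplex, and $\beta_i=0$ for $i<k$.
\endproof

In particular, $\beta_k\neq0$ requires $n\geq3k+3$. Kalai's conjecture extends
this to all face numbers. Define the $h$-vector of a $(d-1)$-dimensional
complex by
\begin{equation}\label{hvector}
\sum_{i=0}^df_{i-1}t^i=\sum_{i=0}^dh_it^i(1+t)^{d-i}.
\end{equation}
For $d=2k+1$, Klee's relations \cite{Klee} read
\begin{equation}\label{klee}
h_{d-i}-h_i=(-1)^i\binom di(\chi-2),
\end{equation}
where $\chi$ is the Euler characteristic. Let $f(\M_k)$ be the vector determined
by (\ref{hvector}), by (\ref{klee}) with $\chi=2+(-1)^k$, and by
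$h_i=\binom{k+1+i}{i}$ for $i\leq k+1$. It is the $f$-vector of any
$2k$-dimensional manifold $\M_k$ with $\beta_k\neq0$ and $3k+3$ vertices, if
one exists.

For the next theorem only, we quote two classical results. Schenzel's formula
\cite{Schenzel} implies that if $\beta_i(\Delta)=0$ for $i<k$, then the quotient
$A$ of $\field[\Delta]$ by $d$ generic linear forms has $\dim A_i=h_i$ for
$i\leq k+1$. Macaulay's theorem, in the form of \cite{BFS}, says that for a
standard graded algebra $A$ and real $x\geq r$, the inequality
$\dim A_r\geq\binom xr$ implies $\dim A_{r-1}\geq\binom{x-1}{r-1}$.

\begin{theorem}\label{kalai}
If $\Delta$ has dimension $2k\geq2$, $\beta_k\neq0$, and $\beta_i=0$ for $i<k$,
then $f_i(\Delta)\geq f_i(\M_k)$ for all $i$.
\end{theorem}

\proof The first step follows \cite{NS}. Since $\chi-2=(-1)^k\beta_k$,
Eq.~(\ref{klee}) gives $h_{k+1}-h_k\geq\binom{2k+1}{k+1}$. Write
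$h_{k+1}=\binom{x}{k+1}$ with $x\geq k+1$. Then $h_k\geq\binom{x-1}{k}$, so
$\binom{x-1}{k+1}\geq\binom{2k+1}{k+1}$ and $x\geq2k+2$. Macaulay's theorem
now yields $h_i\geq\binom{k+1+i}{i}=h_i(\M_k)$ for $i\leq k+1$.

To pass to face numbers, differentiate (\ref{hvector}):
$$\sum_{i=1}^d if_{i-1}t^{i-1}=\sum_{i=0}^{2k}\tilde h_it^i(1+t)^{2k-i},
\qquad\tilde h_i=(i+1)h_{i+1}+(d-i)h_i.$$
(These $\tilde h_i$ are the short $h$-numbers of Hersh and Novik \cite{HN}.) As
$(i+1)\binom d{i+1}=(d-i)\binom di$, Eq.~(\ref{klee}) gives
$\tilde h_i=\tilde h_{2k-i}$, whatever the value of $\chi$. So each face
number, of $\Delta$ and of $\M_k$ alike, is a fixed nonnegative combination of
$h_0,\dots,h_{k+1}$.
\endproof

We return to the Betti numbers. Let $L$ be a $(d-2)$-dimensional homology
sphere, and let $A$ be the quotient of $\field[L]$ by $d-1$ generic linear
forms. Then $L$ has the {\em hard Lefschetz property} if, for a further generic
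linear form $\ell$, multiplication by $\ell^{d-1-2i}$ is a bijection
$A_i\to A_{d-1-i}$ for all $i\leq(d-1)/2$. In that case $(A/\ell A)_r=0$ for
$r\geq d/2$.

\begin{theorem}\label{lower}
If $\Delta$ has dimension $d-1$ and all its vertex links have the hard
Lefschetz property, then
$$\binom{d+1}{j+1}\beta_j\leq\binom{n-d+j-1}{j+1}
\quad\mbox{for }0\leq j\leq\lfloor d/2\rfloor-1.$$
Equality for one $j$ forces $\beta_i=0$ for all other $i$ in this range.
\end{theorem}

\proof For $j=0$ the bound is $(d+1)(\beta_0+1)\leq n$. It holds, with equality
only if every component is the boundary of a simplex. So let $j\geq1$. We may
assume that $n>d+1$, since otherwise $\Delta$ is the boundary of a simplex.

Take a generic placement in dimension $d+1$. It induces a generic placement of
each vertex link in dimension $d$. Since $d-j-1\geq d/2$, Lemma \ref{ring} shows
that the links have no nonzero $(d-j-1)$-stresses. Hence $s_{d-j}=0$ by Lemma
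\ref{cone}(1). Theorem \ref{duality} and Lemma \ref{count} give
\begin{equation}\label{chain}
\binom{d+1}{j+1}\beta_j\leq s_{j+1}\leq\binom{n-d+j-1}{j+1}.
\end{equation}

Suppose that equality holds for $j$. Then every $(j+1)$-set is a face, so
$\beta_i=0$ for $i<j$. Also, no nonzero $(j+1)$-stress is a boundary. By the two
parts of Lemma \ref{cone}, a nonzero $(r+1)$-stress produces a nonzero
$r$-stress that is a boundary. Descending to $r=j+1$, we see that $s_{i+1}=0$
for $j<i\leq\lfloor d/2\rfloor-1$. Now (\ref{chain}), with $i$ in place of $j$,
gives $\beta_i=0$.
\endproof

\section{Edges of manifolds with boundary}
In a {\em homology manifold with boundary}, links of nonempty faces may also be
acyclic. The faces with acyclic links, together with the empty face, form
$\partial\Delta$. As in \cite{NS}, we require $\partial\Delta$ to be a closed
homology manifold of dimension $d-2$. Let $f_0^\circ$ be the number of interior
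vertices.

\begin{theorem}\label{boundary}
Let $\Delta$ be a connected $(d-1)$-dimensional homology manifold whose boundary
is nonempty and orientable. Then
$$h_2(\Delta)\geq f_0^\circ+c_d\,\beta_1(\partial\Delta)
+d\,\beta_0(\partial\Delta),$$
where $c_d=\binom d2$ for $d\geq5$, and $c_4=3$.
\end{theorem}

We need Gluck's theorem \cite{Gluck} over an arbitrary field. The proof below is
Whiteley's vertex splitting argument \cite{Whiteley}.

\begin{lemma}\label{sphere}
A triangulated $2$-sphere placed generically in dimension $4$ has $s_2=0$.
\end{lemma}

\proof We must show that the chains $\partial(p_e\otimes e)$, one for each edge
$e$, are independent. This is an open condition, so one choice of vectors
suffices. The tetrahedron is covered by Lemma \ref{count}. Any larger sphere has
an edge $uv$ whose ends have just two common neighbors $a,b$, and contracting
it to $v$ gives a smaller sphere. By induction, place the smaller sphere without
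stresses. Complete $p_v,p_a,p_b$ to a basis by a vector $q$, and put
$p_u=p_v+tq$. Rescale the coefficient $p_u\wedge p_v$ to $q\wedge p_v$. It is
enough to check independence at $t=0$.

There a dependence contracts to a stress on the smaller sphere, which is zero.
So it is supported on $uv,ua,ub,va,vb$, with opposite weights on $ua,va$ and on
$ub,vb$. The three coefficients $q\wedge p_v$, $p_a\wedge p_v$, $p_b\wedge p_v$
that meet at $u$ are independent, so all the weights vanish.
\endproof

We also recall Kalai's rigidity method \cite{Kalai}. A {\em motion} of a complex
placed in $V$ is a family $m_v\in V^*$ with $m_v(p_v)=0$ for all vertices and
$m_u(p_v)+m_v(p_u)=0$ for all edges. Motions are the functionals on divisible
$0$-chains in $C_0(\Delta;\Lambda^2V)$ that kill the boundaries of divisible
$1$-chains. If $M$ is the space of motions, it follows that
\begin{equation}\label{maxwell}
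s_2=f_1-(D-1)f_0+\dim M.
\end{equation}
Each alternating form $\alpha$ on $V$ gives a {\em trivial} motion
$m_v=\alpha(p_v,\cdot)$, and any $D-1$ of the $m_v$ determine $\alpha$. The
complex is {\em rigid} if all its motions are trivial.

By Lemma \ref{sphere}, Eq.~(\ref{maxwell}) and Euler's formula, a generic
$2$-sphere is rigid in dimension $4$. A cone $v*L$ is rigid in $V$ whenever $L$
is rigid in $V/\field p_v$. Indeed, after subtracting a trivial motion we have
$m_v=0$, and then the other $m_u$ descend to a motion of $L$.

\smallskip\noindent {\it Proof of Theorem \ref{boundary}: \ }
As in \cite{NS}, form $\Gamma$ from $\Delta$ by coning off the boundary
components $B_1,\dots,B_b$ with new vertices $u_1,\dots,u_b$. Place $\Gamma$
generically in dimension $d+1$.

We first show that $\Gamma$ is rigid. Let $G\in\Delta$ have $d-3$ vertices. Its
link in $\Delta$ is a connected surface with $\beta_1=0$. This surface is a
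sphere if $G$ is interior. If $G\in\partial\Delta$, it has nonempty boundary
$\lk_{\partial\Delta}G$ and is a disk. In both cases $\lk_\Gamma G$ is a
$2$-sphere, so the star of $G$ in $\Gamma$, an iterated cone over it, is rigid.
Thus a motion of $\Gamma$ is given on this star by a form $\alpha_G$. If $G$ and
$G'$ lie in one facet of $\Delta$, their stars share $d$ vertices, so
$\alpha_G=\alpha_{G'}$. Since $\Delta$ and its links of positive dimension are
connected, any two facets are joined by a chain of facets sharing ridges.
Therefore all the $\alpha_G$ agree. The stars cover the vertices of $\Gamma$,
so the motion is trivial.

We have $f_0(\Gamma)=f_0(\Delta)+b$,
$f_1(\Gamma)=f_1(\Delta)+f_0(\partial\Delta)$, and
$h_2(\Delta)=f_1(\Delta)-(d-1)f_0(\Delta)+\binom d2$. Hence (\ref{maxwell})
gives
$$s_2(\Gamma)=f_1(\Gamma)-df_0(\Gamma)+\binom{d+1}{2}
=h_2(\Delta)-f_0^\circ-d\,\beta_0(\partial\Delta).$$
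The cones $u_i*B_i$ are disjoint, so $s_2(\Gamma)\geq\sum_is_2(B_i)$ by Lemma
\ref{cone}(2). Here $B_i=\lk u_i$ is placed in dimension $d$, and Theorem
\ref{duality} says that
$$\binom d2\beta_1(B_i)\leq s_2(B_i)+s_{d-2}(B_i).$$
For $d=4$ this reads $3\beta_1(B_i)\leq s_2(B_i)$. For $d\geq5$ the last term is
zero. Otherwise, repeated use of Lemma \ref{cone}(1) would give a nonzero
$2$-stress on the link in $B_i$ of a face with $d-4$ vertices, contrary to Lemma
\ref{sphere}. In both cases $s_2(B_i)\geq c_d\beta_1(B_i)$, and summing over $i$
completes the proof.
\endproof

\begin{thebibliography}{99}\small

\bibitem{Adi} K.~Adiprasito, Combinatorial Lefschetz theorems beyond
positivity, arXiv:1812.10454.

\bibitem{AY} K.~Adiprasito and G.~Yashfe, The partition complex: an invitation
to combinatorial commutative algebra, arXiv:2008.01044.

\bibitem{Ayz} A.~Ayzenberg, Locally standard torus actions and sheaves over
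Buchsbaum posets, arXiv:1501.04768.

\bibitem{BFS} A.~Bj\"orner, P.~Frankl and R.~Stanley, The number of faces of
balanced Cohen--Macaulay complexes and a generalized Macaulay theorem,
Combinatorica 7 (1987), 23--34.

\bibitem{Bredon} G.~Bredon, {\em Sheaf Theory}, 2nd ed., Springer, 1997.

\bibitem{Gluck} H.~Gluck, Almost all simply connected closed surfaces are
rigid, in {\em Geometric Topology}, Lecture Notes in Math. 438, Springer, 1975,
225--239.

\bibitem{HN} P.~Hersh and I.~Novik, A short simplicial $h$-vector and the upper
bound theorem, Discrete Comput. Geom. 28 (2002), 283--289.

\bibitem{Kalai} G.~Kalai, Rigidity and the lower bound theorem I, Invent. Math.
88 (1987), 125--151.

\bibitem{Klee} V.~Klee, A combinatorial analogue of Poincar\'e's duality
theorem, Canad. J. Math. 16 (1964), 517--531.

\bibitem{Lee} C.~Lee, P.L.-spheres, convex polytopes, and stress, Discrete
Comput. Geom. 15 (1996), 389--421.

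\bibitem{Lutz} F.~Lutz, Triangulated manifolds with few vertices: combinatorial
manifolds, arXiv:math/0506372.

\bibitem{Munkres} J.~Munkres, {\em Elements of Algebraic Topology},
Addison-Wesley, 1984.

\bibitem{Murai} S.~Murai, Tight combinatorial manifolds and graded Betti
numbers, Collect. Math. 66 (2015), 367--386.

\bibitem{MN} S.~Murai and I.~Novik, Face numbers of manifolds with boundary,
arXiv:1509.05115.

\bibitem{NS} I.~Novik and E.~Swartz, Applications of Klee's Dehn--Sommerville
relations, arXiv:0805.2773.

\bibitem{Socles} I.~Novik and E.~Swartz, Socles of Buchsbaum modules, complexes
and posets, Adv. Math. 222 (2009), 2059--2084.

\bibitem{Schenzel} P.~Schenzel, On the number of faces of simplicial complexes
and the purity of Frobenius, Math. Z. 178 (1981), 125--142.

\bibitem{Swartz} E.~Swartz, Face enumeration: from spheres to manifolds,
J. Eur. Math. Soc. 11 (2009), 449--485.

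\bibitem{TWW} T.-S.~Tay, N.~White and W.~Whiteley, Skeletal rigidity of
simplicial complexes I, II, European J. Combin. 16 (1995), 381--403, 503--523.

\bibitem{Whiteley} W.~Whiteley, Vertex splitting in isostatic frameworks,
Structural Topology 16 (1990), 23--30.

\end{thebibliography}

\end{document}
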